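\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newenvironment{Proof}{\par\noindent\textbf{Proof: }}{\hfill$\Box$\par\medskip}

\title[Sharp entropy decay via Jensen's inequality]{Sharp entropy decay for Fokker-Planck equations with linear drift via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

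\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Arnold and Erb on the sharp decay of admissible relative entropies for hypocoercive and non-symmetric Fokker--Planck equations with linear drift. We write the solution as a conditional expectation and split the Gaussian steady state into independent, identically distributed summands. By Jensen's inequality, the entropy is a convex function of the number of summands on which one conditions, and the decay estimate follows. No entropy dissipation, functional inequality or regularisation estimate is needed.

The proof also identifies the optimal decay factor at each time: for every admissible entropy it is the squared propagator norm of the drift ODE. Finally, the same lemma yields the estimate of Arnold and Erb in terms of the modified entropy dissipation of the initial state, with the same constant.
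\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the relaxation to equilibrium for the Fokker-Planck equation
\begin{equation}\label{FP}
 \partial_t f=\div(D\nabla f+Cxf),\qquad f(0)=f_0\in L^1(\R^d),\qquad \int_{\R^d}f_0\dd x=1 .
\end{equation}
The standard example is the kinetic Fokker-Planck equation with a quadratic potential, in which diffusion acts on the velocity only. On the constant matrices $C,D\in\R^{d\times d}$ we always impose \emph{condition (A)} of \cite{AE}:
\begin{itemize}
 \item $D=D^T\ge0$, and $\{0\}$ is the only $C^T$-invariant subspace of $\ker D$;
 \item $\mu:=\min\{\Re\lambda\,|\,\lambda\in\sigma(C)\}>0$.
\end{itemize}
Then \eqref{FP} has a Gaussian steady state $f_\infty$, whose covariance we call $K$. The distance to it is measured by
\[
 e(t):=e_\psi(f(t)|f_\infty)=\int_{\R^d}\psi\Big(\frac{f(t)}{f_\infty}\Big)f_\infty\dd x ,
\]
where $\psi$ is admissible (Definition \ref{def:adm}). This class ranges from the logarithmic to the quadratic entropy.

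The main result of Arnold and Erb consists of two estimates. Theorem 4.9 of \cite{AE} states that all initial states of finite entropy satisfy
\begin{equation}\label{AE}
 e(t)\le c\,e^{-2\mu t}e(0),\qquad t\ge0 .
\end{equation}
If an eigenvalue of $C$ with real part $\mu$ is defective, $\mu$ has to be replaced by $\mu-\eps$. Theorem 4.6 of \cite{AE} gives the same rate with an explicit constant, when $e(0)$ on the right is replaced by a modified entropy dissipation $S_\psi(f_0)$. The proof of \eqref{AE} in \cite{AE} has three analytic ingredients: a Bakry-\'Emery computation for $\frac{\mathrm d}{\mathrm dt}S_\psi(f(t))$, a convex Sobolev inequality, and a hypoelliptic regularisation estimate.

Several other approaches have appeared since. Monmarch\'e \cite[Corollary 12]{Mo} streamlined these ingredients in a generalised $\Gamma$-calculus and found the optimal polynomial factor for the defective case. For $p$-entropies that case is also treated in \cite{AEW18} by spectral methods and in \cite{AEW22} by a generalised Fisher information. Miclo and Patie \cite{MP} transfer estimates from symmetric equations when the drift is diagonalisable. For the quadratic entropy, Arnold, Schmeiser and Signorello \cite{ASS} showed by a decomposition into tensor spaces that the best bound on $e(t)/e(0)$ is the square of
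\begin{equation}\label{rho}
 \rho(t):=\big\|K^{-1/2}e^{-tC}K^{1/2}\big\|_2 .
\end{equation}

Here we shall prove, for every admissible $\psi$, that
\begin{equation}\label{main}
 e(t)\le\rho(t)^2\,e(0),\qquad t\ge0 .
\end{equation}
Then \eqref{AE} is read off from the Jordan form of $C$. The strategy is as follows. Write a random vector $X$ with density $f_\infty$ as a sum of $n$ independent Gaussian vectors with equal covariance. Let $a_k$ be the entropy of the conditional expectation of $(f_0/f_\infty)(X)$ given the first $k$ summands, so that $a_0=0$ and $a_n=e(0)$. Jensen's inequality shows that the sequence $a_k$ is convex, hence $a_k\le\frac kn e(0)$. It also shows that $e(t)\le a_k$ as soon as $\frac kn\ge\rho(t)^2$.

Both steps have precedents. The first one rests on the convexity property behind the tensorisation of $\psi$-entropies \cite{LO,Ch,BLM}; for finite probability spaces, Lemma \ref{lem:incr} below is Lemma 7(b) of Beigi and Gohari \cite{BG}. The factor $\frac kn$ for i.i.d.\ sums is due to Dembo, Kagan and Shepp \cite{DKS} for the variance and to Kamath and Nair \cite{KN} for the logarithmic entropy; see \cite[\S4]{BG} for general $\psi$. The second step is a version of the factorisation of a second quantised contraction through the symmetric Ornstein-Uhlenbeck semigroup, familiar from hypercontractivity (cf.\ \cite{CG}). Liu, Wan and Wu \cite[\S3]{LWW} recently used such a comparison to find the exact contraction coefficient of the quantum relative entropy under Gaussian semigroups. They take the estimate for the reference semigroup from an entropy power inequality.

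In the same way, \eqref{main} could be obtained from the factorisation and the Bakry-\'Emery theorem \cite{BE,AMTU} for the symmetric equation. It may therefore be known to specialists, although we have not seen it stated for general $\psi$. On that route the differentiation of the entropy, the integrations by parts and the approximation of rough data all remain inside the quoted theorem. The contribution of this paper is to combine the two steps above so that none of this is needed. Specifically, we obtain:
\begin{enumerate}
 \item a proof of \eqref{AE} from textbook facts alone, which works directly for all data of finite entropy and never differentiates the entropy;
 \item Theorem 4.6 of \cite{AE}, with its constant, from the same lemma;
 \item the optimal multiplicative constant in \eqref{AE}, for all admissible entropies and in all dimensions.
\end{enumerate}
The argument relies on the Gaussian structure of \eqref{FP}. Unlike the method of \cite{AE}, it does not apply to non-quadratic potentials.

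In Section \ref{sec:rep} we represent the solution as a conditional expectation, and Section \ref{sec:ent} contains the convexity lemma. The proof of \eqref{main} and \eqref{AE} is completed in Section \ref{sec:decay}. Section \ref{sec:S} treats the estimate involving $S_\psi$, and Section \ref{sec:sharp} shows that \eqref{main} is optimal.

\section{Steady state and representation of solutions}\label{sec:rep}

Since $\mu>0$, we may define
\[
 K:=2\int_0^\infty e^{-sC}De^{-sC^T}\dd s ,
\]
the solution of $CK+KC^T=2D$. If $\xi^TK\xi=0$, the vectors $e^{-sC^T}\xi$, $s\ge0$, span a $C^T$-invariant subspace of $\ker D$, and so $\xi=0$. Hence $K>0$. Let $f_\infty$ be the density of the centred Gaussian law $\cN(0,K)$.

From now on we fix $t\ge0$ and write $A:=e^{-tC}$. Then
\begin{equation}\label{cov}
 K-AKA^T=2\int_0^te^{-sC}De^{-sC^T}\dd s\ge0 .
\end{equation}
By \eqref{rho}, $\rho(t)^2$ is the smallest number $r$ with $AKA^T\le rK$. In particular, $\rho(t)\le1$.

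Solutions of \eqref{FP} are understood as distributional solutions in $C([0,\infty),L^1(\R^d))$, and we set $h_t:=f(t)/f_\infty$. The next lemma is a form of Mehler's formula.

\begin{Lemma}\label{lem:rep}
Let $(X,Y)$ be any centred Gaussian vector in $\R^{2d}$ with
\begin{equation}\label{pair}
 \E[XX^T]=\E[YY^T]=K,\qquad \E[YX^T]=AK .
\end{equation}
Then $h_t(Y)=\E[h_0(X)\,|\,Y]$.
\end{Lemma}
\begin{Proof}
The Fourier transform of $f$ is continuous and solves $\partial_t\hat f+(C^T\xi)\cdot\nabla_\xi\hat f=-(\xi^TD\xi)\hat f$. Integrating along characteristics and using \eqref{cov}, we get
\begin{equation}\label{fourier}
 \hat f(t,\xi)=\hat f_0(A^T\xi)\exp\big(-\tfrac12\xi^T(K-AKA^T)\xi\big).
\end{equation}
By \eqref{pair}, $Y-AX$ is independent of $X$ and has covariance $K-AKA^T$. So \eqref{fourier} says that $\E[h_t(Y)e^{-i\xi\cdot Y}]=\E[h_0(X)e^{-i\xi\cdot Y}]$ for all $\xi$. The claim follows from the injectivity of the Fourier transform.
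\end{Proof}

Pairs satisfying \eqref{pair} exist by \eqref{cov}. Formula \eqref{fourier} also shows that $f_\infty$ is a steady state, and (as $t\to\infty$) that it is the only normalised one.

\section{Admissible entropies and conditioning}\label{sec:ent}

We use the class of entropies from \cite{AMTU,AE}.

\begin{Definition}\label{def:adm}
Let $I:=(0,\infty)$. A function $0\not\equiv\psi\in C(\bar I)\cap C^4(I)$ is \emph{admissible} if
\[
 \psi(1)=\psi'(1)=0,\qquad \psi''\ge0,\qquad (\psi''')^2\le\tfrac12\psi''\psi^{IV}\quad\text{on }I .
\]
For quadratic $\psi$ we also allow $I:=\R$. Initial states are assumed to take values in $\bar I$.
\end{Definition}

Thus $\psi\ge0$, and $f_0\ge0$ unless $\psi$ is quadratic. Admissibility enters through the following known property (cf.\ \cite{Ch}).

\begin{Lemma}\label{lem:convex}
We have $\psi''>0$ on $I$, and the function
\[
 B(u,v):=\psi(u)-\psi(v)-\psi'(v)(u-v)\ge0
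\]
is jointly convex on $\bar I\times I$.
\end{Lemma}
\begin{Proof}
On a maximal open interval where $\psi''>0$, the function $g:=1/\psi''$ is concave, since $g''=\big(2(\psi''')^2-\psi''\psi^{IV}\big)/(\psi'')^3\le0$. A concave function cannot tend to $+\infty$ at a finite endpoint, so this interval is all of $I$. For $u,v\in I$, Taylor's formula gives
\[
 B(u,v)=\int_0^1(1-s)\,\frac{(u-v)^2}{g(su+(1-s)v)}\dd s .
\]
The integrand is convex in $(u,v)$, because $g$ is concave and $(p,q)\mapsto p^2/q$ is convex and non-increasing in $q>0$. Convexity extends to $u\in\bar I$ by continuity.
\end{Proof}

Let $H$ be an integrable random variable with values in $\bar I$ and $\E\,\psi(H)<\infty$. For a list $T$ of random vectors we write
\[
 H_T:=\E[H\,|\,T],\qquad \cE(T):=\E\,\psi(H_T),
\]
with $H_T=\E H$ if the list is empty. By Jensen's inequality,
\begin{equation}\label{jensen}
 0\le\cE(T')\le\cE(T)\le\E\,\psi(H)\qquad\text{if $T'$ is a function of $T$.}
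\end{equation}
The key lemma says that conditioning on one more independent variable $Z$ adds more entropy when more is already known.

\begin{Lemma}\label{lem:incr}
Let $U,V,Z$ be independent ($U$ may be empty), and let $H_{U,V}\in I$ almost surely. Then
\[
 \cE(U,Z)-\cE(U)\le\cE(U,V,Z)-\cE(U,V).
\]
\end{Lemma}
\begin{Proof}
The two sides equal $\E\,B(H_{U,Z},H_U)$ and $\E\,B(H_{U,V,Z},H_{U,V})$, respectively. Indeed, as $B\ge0$ we may integrate over $Z$ first, and then the term containing $\psi'$ vanishes. By independence, integrating the pair $(H_{U,V,Z},H_{U,V})$ over $V$ yields the pair $(H_{U,Z},H_U)$. So the claim is Jensen's inequality for the convex function $B$.
\end{Proof}

\section{Entropy decay, explicit decay rate}\label{sec:decay}

\begin{Theorem}\label{thm:contr}
Let condition (A) hold, let $\psi$ be admissible, and let $f$ solve \eqref{FP} with $e(0)<\infty$. Then $e(t)\le\rho(t)^2e(0)$ for all $t\ge0$.
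\end{Theorem}
\begin{Proof}
Let $Z_1,\dots,Z_n$ be independent with law $\cN(0,K/n)$, and set
\[
 X:=Z_1+\dots+Z_n,\qquad H:=h_0(X),\qquad a_k:=\cE(Z_1,\dots,Z_k).
\]
Then $a_0=\psi(1)=0$ and $a_n=e(0)$.

\smallskip\noindent
\underline{Step 1 (convexity of $a_k$):} For $1\le k<n$ we apply Lemma \ref{lem:incr} with $U=(Z_1,\dots,Z_{k-1})$, $V=Z_k$ and $Z=Z_{k+1}$. This is allowed because $H_{U,V}$ is an average of $h_0$ against a non-degenerate Gaussian, and hence positive if $f_0\ge0$. Since $H$ is symmetric in the $Z_j$, we have $\cE(U,Z)=a_k$, and therefore
\[
 a_k-a_{k-1}\le a_{k+1}-a_k .
\]
With $a_0=0$, this gives $a_k\le\frac kn\,e(0)$ for all $k\le n$.

\smallskip\noindent
\underline{Step 2 (comparison with $e(t)$):} Let $\rho(t)^2\le\frac kn\le1$. Then $K-\frac nkAKA^T\ge0$. Take a centred Gaussian vector $N$ with this covariance, independent of $(Z_1,\dots,Z_n)$, and put
\[
 Y:=\tfrac nk\,A(Z_1+\dots+Z_k)+N .
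\]
Then $\E[YY^T]=K$ and $\E[YX^T]=AK$. Lemma \ref{lem:rep}, \eqref{jensen} and the independence of $N$ yield
\[
 e(t)=\cE(Y)\le\cE(Z_1,\dots,Z_k,N)=a_k\le\tfrac kn\,e(0).
\]
Letting $\frac kn\to\rho(t)^2$ completes the proof.
\end{Proof}

Let $m$ be the largest size of a Jordan block of $C$ whose eigenvalue has real part $\mu$. So $m=1$ iff all eigenvalues with real part $\mu$ are non-defective. We now obtain Theorem 4.9 of \cite{AE}.

\begin{Theorem}\label{thm:rate}
Under the assumptions of Theorem \ref{thm:contr}, the following holds for all $t\ge0$, with constants independent of $\psi$ and $f_0$:
\begin{itemize}
 \item[(i)] If $m=1$, there is a $c>1$ with $e(t)\le c\,e^{-2\mu t}e(0)$.
 \item[(ii)] If $m>1$, then for each $\eps\in(0,\mu)$ there is a $c_\eps>1$ with $e(t)\le c_\eps e^{-2(\mu-\eps)t}e(0)$.
\end{itemize}
\end{Theorem}
\begin{Proof}
In a Jordan basis, the non-zero entries of $e^{-tC}$ are $(-t)^je^{-\lambda t}/j!$, with $j$ less than the size of the corresponding block. Since all matrix norms are equivalent, there are $c_1,c_2>0$ with
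\begin{equation}\label{jordan}
 c_1(1+t)^{m-1}e^{-\mu t}\le\rho(t)\le c_2(1+t)^{m-1}e^{-\mu t},\qquad t\ge0 .
\end{equation}
Both claims now follow from Theorem \ref{thm:contr}.
\end{Proof}

\noindent\textbf{Remark:} The upper bound in \eqref{jordan} also recovers the polynomial factor of order $t^{2(m-1)}$ from \cite{Mo}.

\section{Decay estimate for $\psi$-compatible initial states}\label{sec:S}

We turn to Theorem 4.6 of \cite{AE}. This section is not needed for Theorem \ref{thm:rate}.

\begin{Definition}
Let $\theta(u):=\int_1^u\sqrt{\psi''(s)}\dd s$ and $w:=\theta(h_0)$. The initial state $f_0$ is \emph{$\psi$-compatible} if $w$ has a weak gradient in $L^2(\R^d,f_\infty)$. For a matrix $P=P^T>0$ we then set
\[
 S_\psi(f_0):=\int_{\R^d}\nabla w^TP\,\nabla w\,f_\infty\dd x .
\]
\end{Definition}

Let $Q:=KC^TK^{-1}$ and $\Sigma:=e^{-tQ}Ke^{-tQ^T}$, and note that $e^{-tQ}=KA^TK^{-1}$. For a pair $(X,Y)$ as in \eqref{pair}, Gaussian regression gives
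\begin{equation}\label{regr}
 X=e^{-tQ}Y+R,\qquad R\text{ independent of }Y,\qquad e^{-tQ}Y\sim\cN(0,\Sigma),
\end{equation}
since $\E[RY^T]=KA^T-e^{-tQ}K=0$.

In \S\ref{sec:decay} we compared each increment of the entropy with the next one. Now we compare it with the increment obtained when all other variables are known. This is the classical passage from tensorisation to Gaussian Sobolev inequalities (cf.\ \cite{BLM}).

\begin{Proposition}\label{prop:fisher}
If $f_0$ is $\psi$-compatible, then
\[
 e(t)\le\frac12\int_{\R^d}\nabla w^T\Sigma\,\nabla w\,f_\infty\dd x .
\]
\end{Proposition}
\begin{Proof}
By Lemma \ref{lem:rep}, the claim is the case $h=h_0$ of
\begin{equation}\label{fisher}
 \E\,\psi\big(\E[h(X)\,|\,Y]\big)-\psi\big(\E\,h(X)\big)\le\tfrac12\,\E\,G(X),\qquad G:=\nabla\theta(h)^T\Sigma\,\nabla\theta(h).
\end{equation}

\noindent
\underline{Step 1 (smooth $h$):} Let $h$ take values in $I$, with $h-1\in C^3_c(\R^d)$, and let $H:=h(X)$. By \eqref{regr}, $\E[H\,|\,Y]$ is the integral of $h(e^{-tQ}Y+R)$ over $R$. To compute the left side of \eqref{fisher}, we may thus take $X=Z_1+\dots+Z_n+R$ with independent summands and $Z_k\sim\cN(0,\Sigma/n)$. The left side then equals
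\[
 \sum_{k=1}^n\big[\cE(Z_1,\dots,Z_k)-\cE(Z_1,\dots,Z_{k-1})\big].
\]
We apply Lemma \ref{lem:incr} with $U=(Z_1,\dots,Z_{k-1})$, $Z=Z_k$ and $V=(Z_{k+1},\dots,Z_n,R)$. It bounds the $k$-th term by $\E\,\delta(X-Z_k)$, where
\[
 \delta(x):=\E\,\psi\big(h(x+Z_1)\big)-\psi\big(\E\,h(x+Z_1)\big).
\]
For $\phi=h$ and for $\phi=\psi\circ h$, Taylor's formula gives, uniformly in $x$,
\[
 \E\,\phi(x+Z_1)=\phi(x)+\tfrac1{2n}\tr\big(\Sigma\nabla^2\phi(x)\big)+O(n^{-3/2}).
\]
Since $\nabla^2(\psi\circ h)=\psi'(h)\nabla^2h+\psi''(h)\nabla h\nabla h^T$, we find $\delta=\frac1{2n}G+O(n^{-3/2})$. So the left side of \eqref{fisher} is at most $\frac12\E\,G(X-Z_1)+O(n^{-1/2})$. As $G$ is bounded and continuous, \eqref{fisher} follows for $n\to\infty$.

\smallskip\noindent
\underline{Step 2 (approximation):} The left side of \eqref{fisher} is lower semicontinuous in $h\in L^1(\R^d,f_\infty)$. This follows from the $L^1$-continuity of conditional expectations and Fatou's lemma.

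Truncate $h_0$ at the endpoints of a compact interval $J\subset I$ that contains $1$. This truncates $w$, so it does not increase $G$, and the truncations converge to $h_0$ in $L^1(\R^d,f_\infty)$ as $J$ exhausts $I$. Hence it suffices to treat functions $h$ with values in $J$ and $\nabla\theta(h)\in L^2(\R^d,f_\infty)$.

Cutting off and mollifying the bounded function $\theta(h)$ gives $w_j\in C_c^\infty(\R^d)$ with values in the interval $\theta(J)\ni0$, such that $w_j\to\theta(h)$ a.e.\ and $\nabla w_j\to\nabla\theta(h)$ in $L^2(\R^d,f_\infty)$. Since $\theta\in C^3(I)$ and $\theta'>0$, Step 1 applies to the functions $\theta^{-1}(w_j)$. They converge to $h$ boundedly a.e., and \eqref{fisher} passes to the limit.
\end{Proof}

\begin{Theorem}\label{thm:S}
Let condition (A) hold, let $\psi$ be admissible, and let $f_0$ be $\psi$-compatible. Set $\kappa:=\mu$ if $m=1$, and $\kappa:=\mu-\eps$ with any $\eps\in(0,\mu)$ if $m>1$. Then there are real matrices $P=P^T>0$ with
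\begin{equation}\label{P}
 QP+PQ^T\ge2\kappa P .
\end{equation}
For each such $P$, with $\lambda_P$ the largest constant satisfying $K^{-1}\ge\lambda_PP^{-1}$, we have
\[
 e(t)\le\frac1{2\lambda_P}\,S_\psi(f_0)\,e^{-2\kappa t},\qquad t\ge0 .
\]
\end{Theorem}
\begin{Proof}
The matrix $Q$ is similar to $C$. Write $Q=M\Lambda M^{-1}$, where $\Lambda$ is the Jordan form with the off-diagonal ones rescaled to $\eta>0$. All eigenvalues have real part at least $\kappa$, and strictly larger than $\kappa$ in blocks of size greater than one. Hence $\Lambda+\Lambda^*\ge2\kappa\Id$ for small $\eta$. Multiplying by $M$ and $M^*$ and taking real parts shows that $P=\Re(MM^*)$ satisfies \eqref{P}.

Now let $P$ be any solution of \eqref{P}. Then $s\mapsto e^{2\kappa s}e^{-sQ}Pe^{-sQ^T}$ is non-increasing, and $\lambda_PK\le P$. Therefore
\[
 \lambda_P\Sigma\le e^{-tQ}Pe^{-tQ^T}\le e^{-2\kappa t}P ,
\]
and Proposition \ref{prop:fisher} gives the result.
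\end{Proof}

\section{Sharpness of the decay estimate}\label{sec:sharp}

The usual linearisation around the steady state shows that Theorem \ref{thm:contr} cannot be improved at any time.

\begin{Proposition}
For every admissible $\psi$ and every $t\ge0$, the supremum of $e(t)/e(0)$ over all $f_0\ge0$ with $0<e(0)<\infty$ equals $\rho(t)^2$.
\end{Proposition}
\begin{Proof}
Let $\phi\ne0$ be bounded and odd, and let $h_0=1+\eps\phi$ with $\eps$ small. Since $\psi(1+s)=\frac12\psi''(1)s^2+o(s^2)$ and $\psi''(1)>0$, Lemma \ref{lem:rep} gives
\[
 \lim_{\eps\to0}\frac{e(t)}{e(0)}=\frac{\E\big[\E[\phi(X)\,|\,Y]^2\big]}{\E[\phi(X)^2]} .
\]
Let $\phi$ run through symmetric truncations of $x\mapsto v\cdot x$, with $v\ne0$. By \eqref{regr}, the quotient converges to $v^T\Sigma v/v^TKv$. Its maximum over $v$ is $\rho(t)^2$, because $K^{-1/2}\Sigma K^{-1/2}=\tilde A^T\tilde A$ with $\tilde A:=K^{-1/2}AK^{1/2}$. The reverse inequality is Theorem \ref{thm:contr}.
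\end{Proof}

\noindent\textbf{Remark:} By \eqref{jordan}, the rate $2\mu$ in Theorem \ref{thm:rate}(i) is optimal, and $\eps=0$ is impossible in (ii). The best constant in \eqref{AE} for $m=1$ is $\sup_{t\ge0}e^{2\mu t}\rho(t)^2$. So the optimal constant found in \cite{ASS} for the quadratic entropy is also the optimal one for every other admissible entropy.

\begin{thebibliography}{99}

\bibitem{AEW18} A.~Arnold, A.~Einav, T.~W\"ohrer, \emph{On the rates of decay to equilibrium in degenerate and defective Fokker-Planck equations}, J. Differential Equations 264 (2018); arXiv:1709.10216.

\bibitem{AEW22} A.~Arnold, A.~Einav, T.~W\"ohrer, \emph{Generalised Fisher information in defective Fokker-Planck equations}, arXiv:2210.14033.

\bibitem{AE} A.~Arnold, J.~Erb, \emph{Sharp entropy decay for hypocoercive and non-symmetric Fokker-Planck equations with linear drift}, arXiv:1409.5425.

\bibitem{AMTU} A.~Arnold, P.~Markowich, G.~Toscani, A.~Unterreiter, \emph{On convex Sobolev inequalities and the rate of convergence to equilibrium for Fokker-Planck type equations}, Comm. Partial Differential Equations 26 (2001), 43--100.

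\bibitem{ASS} A.~Arnold, C.~Schmeiser, B.~Signorello, \emph{Propagator norm and sharp decay estimates for Fokker-Planck equations with linear drift}, Commun. Math. Sci. 20 (2022); arXiv:2003.01405.

\bibitem{BE} D.~Bakry, M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BG} S.~Beigi, A.~Gohari, \emph{$\Phi$-entropic measures of correlation}, IEEE Trans. Inform. Theory 64 (2018); arXiv:1611.01335.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Ch} D.~Chafa\"\i, \emph{Entropies, convexity, and functional inequalities}, J. Math. Kyoto Univ. 44 (2004), 325--363.

\bibitem{CG} A.~Chojnowska-Michalik, B.~Goldys, \emph{Nonsymmetric Ornstein-Uhlenbeck semigroup as second quantized operator}, J. Math. Kyoto Univ. 36 (1996), 481--498.

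\bibitem{DKS} A.~Dembo, A.~Kagan, L.~A.~Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{KN} S.~Kamath, C.~Nair, \emph{The strong data processing constant for sums of i.i.d.\ random variables}, Proc. IEEE Int. Symp. Inform. Theory, 2015.

\bibitem{LO} R.~Lata{\l}a, K.~Oleszkiewicz, \emph{Between Sobolev and Poincar\'e}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

\bibitem{LWW} Z.~Liu, J.~Wan, J.~Wu, \emph{Entropy contraction and hypercontractivity for Gaussian quantum Markov semigroups}, arXiv:2610.06201.

\bibitem{MP} L.~Miclo, P.~Patie, \emph{On interweaving relations}, J. Funct. Anal. 280 (2021); arXiv:1910.13709.

\bibitem{Mo} P.~Monmarch\'e, \emph{Generalized $\Gamma$ calculus and application to interacting particles on a graph}, Potential Anal. 50 (2019); arXiv:1510.05936.

\end{thebibliography}

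\end{document}
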